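# A short proof of the non-coercive Lyapunov theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mironchenko and Wirth proved that a robustly forward complete system with a robust equilibrium is uniformly globally asymptotically stable whenever it has a non-coercive Lyapunov function. We give a one-page proof that uses only elementary real analysis. Stability, attractivity and boundedness are not treated separately, and no characterization of asymptotic stability is invoked. A single inequality gives the required estimate, in the form $\|\phi(t,x,d)\|\le\sigma\big(\psi(\|x\|)/\sqrt{1+t}\big)$, where $\psi$ is the given upper bound of the Lyapunov function.

## 1. The theorem

Write $\mathbb R_+=[0,\infty)$. The class $\mathcal K$ consists of the continuous, strictly increasing functions $\mathbb R_+\to\mathbb R_+$ that vanish at $0$, and $\mathcal K_\infty$ consists of the unbounded ones. A continuous function $\beta:\mathbb R_+^2\to\mathbb R_+$ belongs to $\mathcal{KL}$ if $\beta(\cdot,t)\in\mathcal K$ for every $t\ge0$ and $\beta(r,\cdot)$ decreases to $0$ for every $r>0$.

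A *system* consists of a normed space $X$, a nonempty set $\mathcal D$ of disturbances, and a map $\phi:\mathbb R_+\times X\times\mathcal D\to X$. Disturbances are functions on $\mathbb R_+$, and $d(s+\cdot)\in\mathcal D$ whenever $d\in\mathcal D$ and $s\ge 0$. The map $\phi$ is continuous in its first argument and satisfies

$$
\phi(0,x,d)=x,\qquad \phi(s+h,x,d)=\phi\big(h,\phi(s,x,d),d(s+\cdot)\big)\quad(s,h\ge0). \tag{1}
$$

We use the two hypotheses of [1].

* **Robust forward completeness (RFC).** For all $r,T>0$,
$$\sup\{\|\phi(t,x,d)\|:\ \|x\|\le r,\ t\in[0,T],\ d\in\mathcal D\}<\infty .$$
* **Robust equilibrium point (REP).** For all $\varepsilon,T>0$ there is $\delta>0$ such that $\|\phi(t,x,d)\|\le\varepsilon$ whenever $\|x\|\le\delta$, $t\in[0,T]$ and $d\in\mathcal D$.

The origin is *uniformly globally asymptotically stable* (UGAS) if there is $\beta\in\mathcal{KL}$ with $\|\phi(t,x,d)\|\le\beta(\|x\|,t)$ for all $t,x,d$.

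**Theorem.** *Let a system satisfy RFC and REP. Suppose that there are a continuous function $V:X\to\mathbb R_+$ and functions $\psi\in\mathcal K_\infty$, $\alpha\in\mathcal K$ such that, for all $x\in X$ and $d\in\mathcal D$,*

$$
V(x)\le\psi(\|x\|),\qquad \liminf_{h\downarrow0}\frac{V(\phi(h,x,d))-V(x)}{h}\le-\alpha(\|x\|). \tag{2}
$$

*Then there is $\sigma\in\mathcal K_\infty$ such that*

$$
\|\phi(t,x,d)\|\le\sigma\!\left(\frac{\psi(\|x\|)}{\sqrt{1+t}}\right)\qquad\text{for all } t\ge0,\ x\in X,\ d\in\mathcal D. \tag{3}
$$

*In particular, the origin is UGAS.*

This contains the main theorem of Mironchenko and Wirth [1, Theorem 3.5] at full strength. As in [1], $\alpha$ may be bounded, only the lower Dini derivative is controlled, and $V$ need not be bounded below by a function of class $\mathcal K$. The further assumptions made in [1] are causality, closure of $\mathcal D$ under concatenation, and $V(x)>0$ for $x\ne0$. We do not need them.

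## 2. Earlier proofs and what is new

**Earlier proofs.** The original proof [1] first integrates the Dini inequality, using a quoted monotonicity theorem. It converts RFC and REP into a continuous two-variable growth bound (Lemmas 2.12 and 2.14 and Proposition 2.15 there). Two arguments by contradiction then give uniform stability and uniform global attractivity. The remaining passage to a $\mathcal{KL}$ bound is quoted from Karafyllis and Jiang [2, Theorem 2.2].

Later work gives other routes.

* Mironchenko [3] derives uniform boundedness from RFC and uniform weak attractivity by a last-exit-time argument. He then builds a $\mathcal{KL}$ bound by choosing a sequence of attraction times for each radius, interpolating, and majorizing in two variables.
* Mironchenko and Wirth [4] characterize UGAS through integral stability notions.
* Jacob, Mironchenko, Partington and Wirth [5] prove the analogous theorem for input-to-state stability. They establish local stability by contradiction, quote a uniform limit property, and apply the superposition theorem of [6].

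Related integral criteria are due to Datko and Pazy for linear semigroups [7, 8], to Teel, Panteley and Loría for finite-dimensional systems [9], and to Haidar, Chitour, Mason and Sigalotti for exponential stability of nonlinear systems [10].

Once the quoted results are written out, the proofs of the general theorem known to me all carry out four tasks. They prove uniform local stability, uniform attractivity and uniform boundedness for all time, and they assemble these three properties into a two-variable $\mathcal{KL}$ function.

**What is new.** The proof below replaces these four tasks by two observations.

1. For a trajectory to lie outside the $\varepsilon$-ball at time $t$, the quantity $\psi(\|x\|)$ must be at least $\eta(\varepsilon)(1+t)$, where $\eta(\varepsilon)>0$.
2. Consequently, $\|\phi(t,x,d)\|$ is controlled by the single number $q=\psi(\|x\|)/\sqrt{1+t}$. A small $q$ keeps the state in the $\varepsilon$-ball. Outside that ball, a bound on $q$ bounds both $t$ and $\|x\|$, so RFC applies directly.

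The only function left to regularize is a monotone function of one variable. No result from stability theory is quoted. The argument also gives the specific estimate (3), which I have not found in the literature.

**Borrowed ideas.** Looking backwards from a time at which the state is large is the device of the Datko–Pazy theorem [8, §4.4], and it is also used in [1]. A pair of radii like $\delta,\rho$ in Step 2 appears in the local stability proof of [5]. The minimum argument in Step 1 and the averaging in Step 3 are standard, and such averages are used in [1, 3]. The shape of (3) resembles Sontag's $\mathcal{KL}$ lemma [11], which starts from a $\mathcal{KL}$ bound that is already known and is not used here.

## 3. Proof

For a trajectory with data $x,d$, write $y(s)=\|\phi(s,x,d)\|$ and $v(s)=V(\phi(s,x,d))$.

**Step 1.** *If $0\le s\le a\le b$, $\delta\ge0$, and $y\ge\delta$ on $[a,b]$, then*

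$$
(b-a)\,\alpha(\delta)\le\psi(y(s)). \tag{4}
$$

Take any real $c<\alpha(\delta)$. By (1) and (2), the continuous function $u\mapsto v(u)+cu$ has a negative lower right Dini derivative at every point of $[a,b)$. Its minimum over $[a,b]$ can therefore be attained only at $b$, so $v(b)+cb\le v(a)+ca$. Letting $c\uparrow\alpha(\delta)$ gives

$$(b-a)\,\alpha(\delta)\le v(a)-v(b).$$

The case $\delta=0$ applies to every interval and shows that $v$ is nonincreasing. Since also $v\ge0$, we have $v(a)-v(b)\le v(s)\le\psi(y(s))$, which proves (4).

**Step 2.** *For every $\varepsilon>0$ there is $\eta>0$ such that, for all $t,x,d$,*

$$
\|\phi(t,x,d)\|>\varepsilon\quad\Longrightarrow\quad\psi(\|x\|)\ge\eta\,(1+t). \tag{5}
$$

Take $\delta>0$ from REP for this $\varepsilon$ and $T=1$, and put

$$\rho=\min\{\delta,\ \psi^{-1}(\alpha(\delta))\},\qquad \eta=\tfrac12\min\{\psi(\rho),\ \alpha(\rho)\}.$$

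Suppose that $y(t)>\varepsilon$. Then $y(s)\ge\rho$ for every $s\in[0,t]$:

* If $t-s\le1$, then $y(s)>\delta\ge\rho$. Otherwise (1) and the choice of $\delta$ would give $y(t)\le\varepsilon$.
* If $t-s>1$, then $y\ge\delta$ on $[t-1,t]$ by the first case. So (4) gives $\alpha(\delta)\le\psi(y(s))$, and hence $y(s)\ge\rho$.

In particular, $\psi(\|x\|)\ge\psi(\rho)$. Applying (4) on $[0,t]$, with $\rho$ in place of $\delta$, gives $\psi(\|x\|)\ge t\,\alpha(\rho)$. Averaging these two inequalities proves (5).

**Step 3.** For $q\ge0$ define the nondecreasing function

$$
\omega(q)=\sup\big\{\|\phi(t,x,d)\|:\ t\ge0,\ x\in X,\ d\in\mathcal D,\ \ \psi(\|x\|)\le q\sqrt{1+t}\,\big\}.
$$

By definition, (3) holds with $\omega$ in place of $\sigma$. It remains to bound $\omega$ by a function of class $\mathcal K_\infty$.

Fix $\varepsilon>0$ and take $\eta$ from Step 2. If a triple $(t,x,d)$ in this supremum has $\|\phi(t,x,d)\|>\varepsilon$, then $\eta(1+t)\le\psi(\|x\|)\le q\sqrt{1+t}$. Hence

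$$
\sqrt{1+t}\le q/\eta\qquad\text{and}\qquad\|x\|\le\psi^{-1}(q^2/\eta).
$$

By RFC, $\|\phi\|$ is bounded on these triples, so $\omega(q)<\infty$. If $q<\eta$, there are no such triples, so $\omega(q)\le\varepsilon$. As $\varepsilon$ was arbitrary, $\omega(q)\to\omega(0)=0$ as $q\downarrow0$.

Finally, set $\sigma(0)=0$ and

$$
\sigma(q)=q+\frac1q\int_q^{2q}\omega(u)\,du=q+\int_1^2\omega(qu)\,du\qquad(q>0). \tag{6}
$$

The integrals exist because $\omega$ is finite and monotone. The first expression shows that $\sigma$ is continuous on $(0,\infty)$. The second shows that $\sigma$ is strictly increasing and unbounded, and that

$$\omega(q)\le\sigma(q)\le q+\omega(2q).$$

The upper bound gives continuity at $0$, so $\sigma\in\mathcal K_\infty$. The lower bound gives (3). The function $\beta(r,t)=\sigma\big(\psi(r)/\sqrt{1+t}\big)$ belongs to $\mathcal{KL}$, so the origin is UGAS. $\qquad\blacksquare$

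## 4. Remarks

The proof above does not depend on these remarks.

**The integral criterion.** The function $V$ enters only through (4). Suppose that, instead of (2),

$$\int_0^\infty\alpha(\|\phi(u,x,d)\|)\,du\le\psi(\|x\|)\qquad\text{for all } x,d.$$

In the situation of Step 1, (1) then gives $(b-a)\alpha(\delta)\le\int_s^\infty\alpha(y(u))\,du\le\psi(y(s))$. So Steps 2 and 3 also prove that this integral bound, together with RFC and REP, implies (3). Compare the criteria in [4, 5].

**The role of the square root.** One may replace $\sqrt{1+t}$ in (3) by $(1+t)^\theta$ for any $\theta\in(0,1)$, with $\sigma$ depending on $\theta$. Step 3 then gives $(1+t)^{1-\theta}\le q/\eta$. This again bounds $t$, and hence $\|x\|$, and it is again impossible for $q<\eta$.

The statement with $\theta=1$ is false. Take $\dot x=-x/(1+|x|)$ on $\mathbb R$, with $V(x)=|x|$, $\psi(r)=r$ and $\alpha(r)=r/(1+r)$. Condition (2) holds, and RFC and REP hold because $|x|$ does not increase along solutions. The speed is less than $1$, so the solution starting at $2t$ is still at least $t$ at time $t$. But $\psi(2t)/(1+t)<2$, so the estimate would force $t\le\sigma(2)$ for every $t\ge 0$.
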